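\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\kk}{\Bbbk}

\title[Growth of codimensions of polynomial $H$-identities]
{Growth of codimensions of polynomial $H$-identities
in associative and Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of A.\,S.~Gordienko's thesis
\emph{(Co)module algebras and their generalizations}. They are the analogs of
Amitsur's conjecture for associative algebras with a generalized $H$-action and
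for $H$-nice Lie algebras. Of all the conditions defining an $H$-nice Lie algebra,
we need only the $H$-invariance of the solvable radical.
\end{abstract}

\maketitle

\section*{Introduction}

Gradings, automorphisms and derivations of an algebra $A$ can be handled together
by letting an auxiliary algebra $H$ act on $A$. The $n$-linear maps $A^n\to A$
that can be written using the multiplication and the operators from $H$ form a
vector space. Its dimension $c_n^H(A)$ is the $n$th codimension of polynomial
$H$-identities of $A$. When $H$ is the base field, one gets the ordinary
codimensions $c_n(A)$.

\begin{conjecture}[S.\,A.~Amitsur]
For an associative PI-algebra $A$ of characteristic $0$, the sequence
$\sqrt[n]{c_n(A)}$ converges to an integer.
\end{conjecture}

A.~Giambruno and M.\,V.~Zaicev \cite{GZ98,GZ99} confirmed the conjecture in
1998--1999, and M.\,V.~Zaicev \cite{Zaicev} treated finite dimensional Lie
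algebras in 2002. A.\,S.~Gordienko obtained versions for finite dimensional
associative \cite{GorRad,GorOre} and Lie \cite{GorLie,GorFormula} algebras with
an $H$-action. They are the two results presented as main theorems in his thesis
\cite[\S10.3, \S11.2]{Thesis}, where the statements on graded, $G$- and
differential identities are deduced from them. Some condition on the action is
needed, since semigroup gradings give non-integer exponents for both associative
\cite[Chapter~12]{Thesis} and Lie \cite{Janssens} algebras.

In the proofs in \cite{Thesis}, the upper bound comes from restrictions on the
cocharacter together with an estimate of the colengths. The lower bound comes
from an explicit alternating polynomial in each large degree. The Lie case
\cite[\S\S11.3--11.6]{Thesis} also needs $H$-invariant Levi,
Wedderburn--Mal'cev and Jordan decompositions, Regev's central polynomial, and an
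inductive rewriting of commutators.

We prove both theorems without these tools, and we use no result of
\cite{Thesis}. The upper bounds are obtained by counting tuples of basis vectors.
For the lower bounds it is enough to express the powers of a single determinant
with a bounded number of constants (Lemma~\ref{LemLower}). The Lie case is carried
out in the associative algebra generated by $\ad L$ and the operators from $H$,
so that Lemma~\ref{LemLinked} deals with the radical in both cases.

Several ideas come from earlier work. Nonzero products of simple components, the
use of rectangular Young diagrams, and direct counting in the associative upper
bound go back to \cite{GZ98,GZ99}. Describing the exponent of a Lie algebra by
annihilators of irreducible modules is due to M.\,V.~Zaicev \cite{Zaicev}. The
closest precursor of our formula \eqref{EqdLie} is the formula for representations
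in \cite{GorRep}, which also uses the associative envelope. Choosing a nonzero
product with as many radical factors as possible is a device used in
\cite{GorRep,Thesis}. Absorbing traces into alternating variables, and
alternating products of trace forms, are techniques of Yu.\,P.~Razmyslov
\cite{Razmyslov}; see also \cite{GSZ}. Our main changes in the Lie case are to
insert idempotents of the envelope into Lie monomials, and to take traces on
composition factors that need not be $H$-invariant.

The theorems are stated in \S\ref{SecMain}. The two lemmas they share are proved
in \S\S\ref{SecBounds}--\ref{SecLinked}. Then \S\ref{SecAssoc} treats associative
algebras and \S\ref{SecLie} treats Lie algebras, independently of each other.

\section{Basic notions}

Throughout, $\kk$ is a field of characteristic $0$, $H$ is an associative
$\kk$-algebra with $1$, and $A$ is a finite dimensional associative or Lie
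algebra. Associative algebras $E$ need not be unital, and $E^+:=E\oplus\kk1$.

A left $H$-module structure on $A$ is a \emph{generalized $H$-action} if for each
$h\in H$ there are finitely many $h_i',h_i'',h_i''',h_i''''\in H$ with
\begin{equation}\label{EqGen}
h(ab)=\sum_i\bigl((h_i'a)(h_i''b)+(h_i'''b)(h_i''''a)\bigr)
\quad\text{for all }a,b\in A.
\end{equation}
If $H$ is a Hopf algebra and $h(ab)=(h_{(1)}a)(h_{(2)}b)$, then $A$ is an
\emph{$H$-module algebra}. The algebra $A$ is \emph{$H$-simple} if $A^2\ne0$ and
its only $H$-invariant ideals are $0$ and $A$. We write $J^H(A)$ for the largest
nilpotent $H$-invariant ideal.

Let $V_n\subseteq\Hom_\kk(A^{\otimes n},A)$ be the span of the \emph{monomials}
\begin{equation}\label{EqMonomial}
(h_1x_{\sigma(1)})\bigl((h_2x_{\sigma(2)})(\cdots(h_nx_{\sigma(n)})\cdots)\bigr),
\qquad h_i\in H,\ \sigma\in S_n.
\end{equation}
By \eqref{EqGen} and associativity or the Jacobi identity, $V_n$ contains every
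multilinear expression built from $x_1,\dots,x_n$ by products and operators from
$H$. Thus $V_n$ is the space of multilinear $H$-polynomials modulo the
$H$-identities of $A$, and $c_n^H(A)=\dim V_n$.

An associative algebra $B$ with a generalized $H$-action has \emph{property}~(*)
if $B$ is unital and there is $n_0$ such that the following holds. For every
$k\geqslant1$, some multilinear $H$-polynomial that is not an $H$-identity of $B$
is alternating in each of $2k$ disjoint sets of $\dim B$ variables, and has at
most $n_0$ other variables.

A \emph{determinant} on a space of dimension $d$ is a nonzero alternating
$d$-linear form $\delta$. We write $\delta^{\otimes m}$ for the product of $m$
copies of $\delta$ in disjoint sets of variables. Forms on a quotient of $A$ are
regarded as forms on $A$.

\section{The main theorems and a corollary}\label{SecMain}

For an integer $d>0$, we write $c_n\approx d^n$ if there are $C_1,C_2>0$ and
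$r_1,r_2\in\mathbb R$ with
\[
C_1n^{r_1}d^n\leqslant c_n\leqslant C_2n^{r_2}d^n\quad\text{for all }n\geqslant1.
\]
For $d=0$, the same notation means that $c_n=0$ for all large $n$.

\begin{theorem}[{\cite[\S10.3]{Thesis}}]\label{ThmAssoc}
Let $A$ be a finite dimensional associative algebra with a generalized
$H$-action, and let $J:=J^H(A)$. Suppose that $A/J=B_1\oplus\dots\oplus B_q$ is a
direct sum of $H$-invariant ideals which are $H$-simple and have property
\textup{(*)}. Let $A/J=B\oplus\rad(A/J)$ be an ordinary Wedderburn--Mal'cev
decomposition, and let $\varkappa$ be a linear section of $A\to A/J$ such that
$\varkappa(ab)=\varkappa(a)\varkappa(b)$ and
$\varkappa(ba)=\varkappa(b)\varkappa(a)$ for all $a\in A/J$, $b\in B$.
Let $d$ be the maximum of $\dim(B_{i_1}\oplus\dots\oplus B_{i_r})$ over distinct
indices $i_1,\dots,i_r$ with
\begin{equation}\label{EqdAssoc}
(H\varkappa(B_{i_1}))\,A^+\,(H\varkappa(B_{i_2}))\,A^+\cdots A^+\,
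(H\varkappa(B_{i_r}))\ne0,
\end{equation}
where $d:=0$ if $q=0$. Then $c_n^H(A)\approx d^n$.
\end{theorem}

\begin{theorem}\label{ThmLie}
Let $H$ be a Hopf algebra, and let $L$ be a finite dimensional $H$-module Lie
algebra whose solvable radical $R$ is $H$-invariant. Then $c_n^H(L)\approx d^n$
for some integer $d\geqslant0$.
\end{theorem}

In \cite[\S11.2]{Thesis} this conclusion is obtained for \emph{$H$-nice} Lie
algebras over an algebraically closed field. The invariance of $R$ is part of the
first of the four conditions defining that class \cite[\S11.1]{Thesis}. Hence
Theorem~\ref{ThmLie} contains that result.

\begin{corollary}
Let an arbitrary group $G$ act on a finite dimensional Lie algebra $L$ by
automorphisms, or let an arbitrary Lie algebra $\mathfrak g$ act on $L$ by
derivations. Put $H=\kk G$ or $H=U(\mathfrak g)$, respectively. Then
$c_n^H(L)\approx d^n$ for some integer $d\geqslant0$.
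\end{corollary}

\begin{proof}
The radical is stable under automorphisms, and in characteristic $0$ also under
derivations \cite[Chapter~III, \S6, Theorem~7]{Jacobson}.
\end{proof}

\section{Upper and lower bounds}\label{SecBounds}

Put $\ell:=\dim A$. Fix a basis of $A$ and mark at most $d$ of its elements. The
number of $n$-tuples of basis vectors with at most $p$ unmarked entries does not
exceed
\[
\nu(n):=\sum_{j=0}^{\min(p,n)}\binom nj\ell^jd^{\,n-j}.
\]
If $d>0$, then $\nu(n)=O(n^pd^n)$. If $d=0$, then $\nu(n)=0$ for $n>p$. So in
both theorems the upper bound and the case $d=0$ will follow once we show that
$c_n^H(A)\leqslant\mathrm{const}\cdot\nu(n)$ for some $p$ and all $n\geqslant2$.

For the lower bounds, let $F_{n,s}$ be the span of the $n$-linear forms
\[
\lambda\bigl(f(x_1,\dots,x_n,a_1,\dots,a_j)\bigr),\qquad
0\leqslant j\leqslant s,\quad f\in V_{n+j},\quad a_i\in A,\quad\lambda\in A^*.
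\]
We call $a_1,\dots,a_j$ \emph{constants}. The space $F_{n,s}$ is stable under
permutations of $x_1,\dots,x_n$.

\begin{lemma}\label{LemLower}
Let $\delta$ be a determinant on a quotient space of $A$ of dimension $d>0$.
Suppose that there is $s$ with $\delta^{\otimes2k}\in F_{2kd,s}$ for all
$k\geqslant1$. Then $c_n^H(A)\geqslant C_1n^{r_1}d^n$ for some $C_1>0$,
$r_1\in\mathbb R$ and all $n\geqslant1$.
\end{lemma}

\begin{proof}
Write $c_n:=c_n^H(A)$. A monomial of degree $n+1$ is a product of some $hx_i$ and
a monomial in the other variables. The operators from $H$ span a space of
dimension at most $\ell^2$, so $c_{n+1}\leqslant(n+1)\ell^2c_n$. Given $n$, choose
an even $m$ such that $N:=md$ satisfies $n\leqslant N<n+2d$. Then
\[
\dim F_{N,s}\leqslant\sum_{j=0}^s\ell^{j+1}c_{N+j}\leqslant Q(n)\,c_n
\]
for a fixed polynomial $Q$.

On the other hand, $F_{N,s}$ contains the $S_N$-module generated by
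$\delta^{\otimes m}$. Written in coordinates, $\delta^{\otimes m}$ is a nonzero
multiple of a polytabloid with $m$ columns of height $d$. So this module is the
Specht module of the rectangular partition $(m,\dots,m)$ with $d$ rows
\cite[\S7.2]{Fulton}. By the hook formula \cite[\S4.3]{Fulton}, its dimension is
\[
N!\prod_{i=0}^{d-1}\frac{i!}{(m+i)!}
\geqslant\frac{N!}{(m!)^d\,(m+d)^{d^2}}
\geqslant\frac{d^N}{(N+1)^d\,(m+d)^{d^2}}.
\]
The last step holds because $N!/(m!)^d$ is the largest of at most $(N+1)^d$
multinomial coefficients with sum $d^N$. Comparing the two estimates of
$\dim F_{N,s}$ proves the lemma.
\end{proof}

\section{Linked sequences}\label{SecLinked}

Let $E$ be a finite dimensional associative algebra, and let $J$ be a nilpotent
ideal such that $E/J=B_1\oplus\dots\oplus B_q$ is a direct sum of ideals. Let
$\pi_i\colon E\to B_i$ be the projections, let $I_i\subseteq E$ be the preimage of
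$B_i$ under $E\to E/J$, and put $P_i:=\bigcap_mI_i^m$. The ideal $P_i$ equals
$I_i^m$ for large $m$. Hence
\[
P_i=P_i^2=P_iI_i=P_iE.
\]

We call a sequence $(i_1,\dots,i_r)$ \emph{linked} if $P_{i_1}\cdots P_{i_r}\ne0$.
It stays linked if a term is deleted or is repeated in place. A set of indices is
\emph{linked} if it can be ordered into a linked sequence. In particular, the set
of terms of a linked sequence is linked.

\begin{lemma}\label{LemLinked}
If $(i_1,\dots,i_r)$ is linked, then there are $g_0,\dots,g_r\in E^+$ such that
the map
\[
\Psi\colon E^r\to E,\qquad\Psi(y_1,\dots,y_r):=g_0\,y_1\,g_1\cdots y_r\,g_r,
\]
is nonzero and depends only on $\pi_{i_1}(y_1),\dots,\pi_{i_r}(y_r)$.
\end{lemma}

\begin{proof}
Put $J^0:=E^+$. Since $J$ is nilpotent, we can choose $k_1,\dots,k_r\geqslant0$
with the largest sum such that $P_{i_1}J^{k_1}\cdots P_{i_r}J^{k_r}\ne0$. As
$P_i=P_iE$, there are $p_t\in P_{i_t}$ and $j_t\in J^{k_t}$ for which the
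multilinear map
\[
\Psi(y_1,\dots,y_r):=(p_1y_1j_1)\cdots(p_ry_rj_r)
\]
is nonzero. Its $t$th factor always lies in $P_{i_t}J^{k_t}$. If
$\pi_{i_t}(y_t)=0$, then $I_{i_t}y_t\subseteq J$. As $p_t\in P_{i_t}I_{i_t}$, the
$t$th factor then lies in $P_{i_t}J^{k_t+1}$, and the product vanishes by
maximality.
\end{proof}

\section{Completion of the proof for associative algebras}\label{SecAssoc}

\begin{proof}[Proof of Theorem~\ref{ThmAssoc}]
\emph{Upper bound.} Let $J^p=0$. Take a basis of $A$ made up of bases of
$\varkappa(B_1),\dots,\varkappa(B_q)$ and $J$. Suppose that a monomial is nonzero
on a tuple of basis vectors. Then fewer than $p$ entries lie in $J$. The indices
$i$ such that $\varkappa(B_i)$ contains an entry satisfy \eqref{EqdAssoc} when
ordered by first occurrence in the monomial. So the corresponding spaces
$\varkappa(B_i)$ have total dimension at most $d$. Thus all elements of $V_n$
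vanish outside a fixed set of at most $2^q\nu(n)$ tuples of basis vectors, and
$c_n^H(A)\leqslant2^q\ell\,\nu(n)$.

\smallskip
\emph{Lower bound.} Let $d>0$. We use \S\ref{SecLinked} with $E=A$, and first
check that
\begin{equation}\label{EqInP}
H\varkappa(B_i)\subseteq P_i.
\end{equation}
The unit $e$ of $B_i$ is a central idempotent of $A/J$, and its component $e'$ in
$B$ is an idempotent. Hence $(e-e')^3=e-e'$. As $e-e'$ is nilpotent,
$e=e'\in B$. Therefore $\varkappa(b)=\varkappa(b)\varkappa(e)^m\in I_i^m$ for all
$b\in B_i$ and all $m$. The powers of $I_i$ are $H$-invariant by \eqref{EqGen},
and \eqref{EqInP} follows.

Renumber the $B_i$ so that $d$ is attained at $(1,\dots,r)$. This sequence is
linked by \eqref{EqInP}. Take $\Psi$ from Lemma~\ref{LemLinked}, and let
$\delta_i$ be a determinant on $B_i$.

Fix $k$. Take the polynomial given by property~(*) for $B_i$. For its extra
variables, substitute preimages in $A$ of values at which it is nonzero. Since
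$\pi_i$ is a homomorphism of algebras and of $H$-modules, we obtain an expression
$f_i$ with at most $n_0$ constants such that
\[
\pi_i(f_i)=\delta_i^{\otimes2k}\cdot b_i\quad\text{for some }0\ne b_i\in B_i.
\]
Here $n_0$ is common to all $i$, and different $f_i$ use disjoint variables.

Since $B_i$ is unital, \eqref{EqGen} shows that the elements $u(hb_i)v$, where
$u,v\in B_i$ and $h\in H$, span a nonzero $H$-invariant ideal. So they span $B_i$.
As $\Psi$ induces a nonzero multilinear map on $B_1\times\dots\times B_r$, there
are $u_i,v_i\in A$, $h_i\in H$ and $\lambda\in A^*$ such that
\[
\lambda\bigl(\Psi(u_1(h_1f_1)v_1,\ \dots,\ u_r(h_rf_r)v_r)\bigr)
=\delta_1^{\otimes2k}\otimes\dots\otimes\delta_r^{\otimes2k}.
\]
The left-hand side lies in $F_{2kd,s}$ for $s:=r(n_0+3)+1$, which does not depend
on $k$. Alternating $\delta_1\otimes\dots\otimes\delta_r$ in all its $d$ variables
gives a determinant $\delta$ on the quotient $B_1\oplus\dots\oplus B_r$ of $A$.
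Doing this $2k$ times gives $\delta^{\otimes2k}\in F_{2kd,s}$, and
Lemma~\ref{LemLower} applies.
\end{proof}

\section{Completion of the proof for Lie algebras}\label{SecLie}

Let $L\ne0$ be as in Theorem~\ref{ThmLie}. Both $V_n$ and the solvable radical
\cite[Chapter~I, \S5]{Bourbaki} commute with extension of scalars. So we may
assume that $\kk$ is algebraically closed.

\subsection{A formula for the exponent}

Let $\zeta\colon H\to\End_\kk(L)$ be the action and let $S$ be the antipode. Let
$E\subseteq\End_\kk(L)$ be the unital associative algebra generated by $\ad L$ and
$\zeta(H)$. The rule $h[x,y]=[h_{(1)}x,h_{(2)}y]$ gives two relations in $E$:
\begin{equation}\label{EqRel}
\zeta(h)\ad x=\ad(h_{(1)}x)\,\zeta(h_{(2)}),\qquad
\ad(hx)=\zeta(h_{(1)})\,(\ad x)\,\zeta(Sh_{(2)}).
\end{equation}
We use \S\ref{SecLinked} with $J=\rad E$. Thus $B_i=\End_\kk(M_i)$, where
$M_1,\dots,M_q$ are the simple $E$-modules. Each $M_i$ is an $L$-module via
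$\ad\colon L\to E$. For $\Gamma\subseteq\{1,\dots,q\}$ put
\[
K_\Gamma:=\{x\in L\mid xM_i=0\text{ for all }i\in\Gamma\}.
\]
This ideal is $H$-invariant by the second relation in \eqref{EqRel}. We prove
Theorem~\ref{ThmLie} with
\begin{equation}\label{EqdLie}
d:=\max\{\dim L/K_\Gamma\mid\Gamma\text{ is linked}\}.
\end{equation}

\subsection{Upper bound}\label{SubsecUpper}

Let $J^p=0$. Lift the units of the $B_i$ to idempotents $e_i\in I_i$ with
$e_1+\dots+e_q=1$. Being idempotent, $e_i$ lies in $P_i$. For $n\geqslant2$,
inserting $1=\sum_ie_i$ into a monomial \eqref{EqMonomial} writes it as a sum of
maps
\[
f=e_{i_1}\ad(h_1x_{\sigma(1)})\;e_{i_2}\ad(h_2x_{\sigma(2)})\cdots
e_{i_{n-1}}\ad(h_{n-1}x_{\sigma(n-1)})\,(h_nx_{\sigma(n)}).
\]
If $f\ne0$, then $\Gamma:=\{i_1,\dots,i_{n-1}\}$ is linked, so
$\dim L/K_\Gamma\leqslant d$. For $i\in\Gamma$, $x\in K_\Gamma$ and $h\in H$, the
operator $e_i\ad(hx)$ annihilates every simple $E$-module, and so lies in $J$.
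Hence $f$ vanishes whenever more than $p$ of its arguments lie in $K_\Gamma$.

Extend a basis of $K_\Gamma$ to a basis of $L$ and mark the added vectors. Then
the maps $f$ with a given $\Gamma$ span a space of dimension at most
$\ell\,\nu(n)$, where $\ell=\dim L$. Therefore
$c_n^H(L)\leqslant2^q\ell\,\nu(n)$.

\subsection{Lower bound}

Let $d>0$ be attained at a linked set $\Gamma$. Put $K:=K_\Gamma$ and
$M:=\bigoplus_{i\in\Gamma}M_i$. Let $W$ run over the composition factors, counted
with multiplicity, of the $M_i$, $i\in\Gamma$, \emph{as $L$-modules}. A
\emph{trace product} of degree $n$ is a product of forms
\[
\tr_W(hx_a)\quad\text{and}\quad\tr_W(x_ax_b),\qquad h\in H,
\]
in which each of $x_1,\dots,x_n$ occurs exactly once. Here $x_ax_b$ is the product
of the operators on $W$, and $W$ and $h$ may vary from factor to factor.

\begin{lemma}\label{LemTraces}
There is $s$ such that, for all $n$, every trace product of degree $n$ lies in
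$F_{n,s}$.
\end{lemma}

\begin{proof}
Call a product of operators $\ad(hx_a)$, possibly empty, a \emph{word}. Each
factor of a trace product is the trace of a word on some $W$. Let $w_1,\dots,w_D$
be a basis of $W$, and normalize a determinant by $\det(w_1,\dots,w_D)=1$. For
every operator $u$ on $W$ and all $v_1,\dots,v_D\in W$,
\[
\tr(u)\det(v_1,\dots,v_D)=\sum_{t=1}^D\det(v_1,\dots,uv_t,\dots,v_D).
\]
By induction on $m\geqslant0$, a product $\tr_W(u_1)\cdots\tr_W(u_m)$ of traces of
words is therefore a sum of terms $\det(y_1w_1,\dots,y_Dw_D)$. Here
$y_1,\dots,y_D$ are products of the $u_j$ which together use each $u_j$ once.
Expanding the determinant gives a linear combination of products of exactly $D$
matrix entries, one from each $y_t$. If $W$ is a composition factor of $M_i$, then
a matrix entry of a word $y$ on $W$ is a matrix entry of $\pi_i(y)$ in a basis
adapted to the composition series.

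Order $\Gamma$ into a linked sequence and repeat each $i$ in place $\dim M_i$
times. This gives a linked sequence $(i_1,\dots,i_r)$ of length $r=\dim M$, which
does not depend on $n$. Multiplying the expansions above over all $W$, we see that
every trace product is a linear combination of forms
\begin{equation}\label{EqEntries}
\varphi\bigl(\pi_{i_1}(y_1)\otimes\dots\otimes\pi_{i_r}(y_r)\bigr),\qquad
\varphi\in T^*,\quad T:=B_{i_1}\otimes\dots\otimes B_{i_r},
\end{equation}
where the words $y_1,\dots,y_r$ together contain each variable once.

Take $\Psi$ from Lemma~\ref{LemLinked}. Choose $z\in L$ and $\lambda\in L^*$ such
that the form $\lambda(\Psi(\,\cdot\,,\dots,\,\cdot\,)z)$ on $E^r$ is nonzero. It
induces a nonzero $\psi\in T^*$. Consider the functionals $w\mapsto\psi(uwv)$,
where $u,v\in T$ are pure tensors. Their common kernel is a proper ideal of $T$.
Since $T$ is a full matrix algebra, this ideal is zero, so these functionals span
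$T^*$. Lifting the factors of $u$ and $v$ to $E$, we write \eqref{EqEntries} as a
linear combination of forms
\[
\lambda(g_0\,y_1\,g_1\cdots y_r\,g_r\,z),\qquad g_0,\dots,g_r\in E.
\]
As $\dim E<\infty$, there is $s_0$ such that $E$ is spanned by products of at most
$s_0$ operators from $\ad L$ and $\zeta(H)$. So these forms lie in $F_{n,s}$ for
$s:=(r+1)s_0+1$.
\end{proof}

The next lemma uses two classical facts about finite dimensional modules. The
solvable radical acts by scalars on an irreducible module
\cite[Proposition~9.17]{FultonHarris}. The trace form of a faithful module over a
semisimple Lie algebra is nondegenerate \cite[\S6.2]{Humphreys}.

\begin{lemma}\label{LemDet}
Let $\delta$ be a determinant on $L/K$. Then $\delta\otimes\delta$ is a linear
combination of trace products of degree $2d$.
\end{lemma}

\begin{proof}
Put
\[
U:=\{x\in L\mid\tr_W(hx)=0\text{ for all }W\text{ and all }h\in H\}.
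\]
This subspace is $H$-invariant. It contains $K$ and $[L,L]$, since both are
$H$-invariant and have zero trace on every $W$. So $U$ and $U\cap R$ are
$H$-invariant ideals.

The ideal $U\cap R$ acts on each $W$ by scalars of trace zero, that is, by zero.
Hence $(U\cap R)M_i\ne M_i$ for $i\in\Gamma$. By the first relation in
\eqref{EqRel}, the $L$-submodule $(U\cap R)M_i$ is an $E$-submodule, so it is
zero. Thus $U\cap R\subseteq K$. It follows that $U/K$ is a quotient of the ideal
$(U+R)/R$ of $L/R$, and is semisimple. As $U/K$ acts faithfully on $M$, the form
\[
\beta(x,y):=\tr_M(xy)=\sum_W\tr_W(xy)
\]
is nondegenerate on $U/K$.

Choose a basis $\lambda_1,\dots,\lambda_m$ of $(L/U)^*$ among the forms
$x\mapsto\tr_W(hx)$. Choose $v_1,\dots,v_m\in L/K$ dual to it, and a
$\beta$-orthonormal basis $v_{m+1},\dots,v_d$ of $U/K$. Alternate the form
\[
\prod_{t=1}^m\lambda_t(x_t)\lambda_t(y_t)\prod_{t=m+1}^d\beta(x_t,y_t)
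\]
in $x_1,\dots,x_d$ and, separately, in $y_1,\dots,y_d$. The result is a linear
combination of trace products. It is a form on $L/K$ alternating in both sets, so
it is a multiple of $\delta\otimes\delta$. At $x_t=y_t=v_t$, a pair of
permutations contributes only if they are equal and fix $1,\dots,m$, and then it
contributes $1$. So the value there is $(d-m)!\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmLie}]
The upper bound and the case $d=0$ were settled in \S\ref{SubsecUpper}. Let $d>0$.
By Lemma~\ref{LemDet}, each $\delta^{\otimes2k}$ is a linear combination of trace
products. By Lemma~\ref{LemTraces}, it lies in $F_{2kd,s}$ with $s$ independent of
$k$. Lemma~\ref{LemLower} gives the lower bound.
\end{proof}

\section*{Conclusion}

Both main theorems of \cite{Thesis} have been proved, the Lie theorem under a
weaker hypothesis and with formula \eqref{EqdLie} for the exponent. Property~(*)
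in Theorem~\ref{ThmAssoc} and the invariance of $R$ in Theorem~\ref{ThmLie} were
used only for the lower bounds. We have not addressed whether these two hypotheses
can be dropped for actions of arbitrary Hopf algebras, a question left open in
\cite{Thesis}.

\begin{thebibliography}{99}

\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras. Chapters 1--3},
Springer, 1989.

\bibitem{Fulton} W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem{FultonHarris} W.~Fulton, J.~Harris, \emph{Representation theory: a first
course}, Springer, 1991.

\bibitem{GSZ} A.~Giambruno, I.\,P.~Shestakov, M.\,V.~Zaicev, Finite-dimensional
non-associative algebras and codimension growth, \emph{Adv. Appl. Math.}
\textbf{47} (2011), 125--139.

\bibitem{GZ98} A.~Giambruno, M.\,V.~Zaicev, On codimension growth of finitely
generated associative algebras, \emph{Adv. Math.} \textbf{140} (1998), 145--155.

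\bibitem{GZ99} A.~Giambruno, M.\,V.~Zaicev, Exponential codimension growth of PI
algebras: an exact estimate, \emph{Adv. Math.} \textbf{142} (1999), 221--243.

\bibitem{GorRep} A.\,S.~Gordienko, Codimensions of polynomial identities of
representations of Lie algebras, \emph{Proc. Amer. Math. Soc.} \textbf{141}
(2013); arXiv:1106.3608.

\bibitem{GorRad} A.\,S.~Gordienko, Asymptotics of $H$-identities for associative
algebras with an $H$-invariant radical, \emph{J. Algebra} \textbf{393} (2013);
arXiv:1212.1321.

\bibitem{GorFormula} A.\,S.~Gordienko, On the formula for the PI-exponent of Lie
algebras, arXiv:1211.1272.

\bibitem{GorLie} A.\,S.~Gordienko, Amitsur's conjecture for polynomial
$H$-identities of $H$-module Lie algebras, \emph{Trans. Amer. Math. Soc.}
\textbf{367} (2015); arXiv:1207.1699.

\bibitem{GorOre} A.\,S.~Gordienko, Actions of Ore extensions and growth of
polynomial $H$-identities, \emph{Comm. Algebra} \textbf{46} (2018);
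arXiv:1505.02893.

\bibitem{Thesis} A.\,S.~Gordienko, \emph{(Co)module algebras and their
generalizations} (in Russian), arXiv:2111.09810.

\bibitem{Humphreys} J.\,E.~Humphreys, \emph{Introduction to Lie algebras and
representation theory}, Springer, 1972.

\bibitem{Jacobson} N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem{Janssens} G.~Janssens, Codimension growth of Lie algebras with a
generalized action, arXiv:1911.12335.

\bibitem{Razmyslov} Yu.\,P.~Razmyslov, \emph{Identities of algebras and their
representations}, Transl. Math. Monogr. \textbf{138}, Amer. Math. Soc., 1994.

\bibitem{Zaicev} M.\,V.~Zaicev, Integrality of exponents of codimension growth of
finite-dimensional Lie algebras, \emph{Izv. Math.} \textbf{66} (2002), 463--487.

\end{thebibliography}

\end{document}
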